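\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\makeatletter
\@addtoreset{section}{part}
\makeatother
\renewcommand\thepart{\arabic{part}}
\renewcommand\thesection{\thepart.\arabic{section}}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newenvironment{prf}{\trivlist\item[\hskip\labelsep{\bfseries Proof:}]}{\hfill$\blacksquare$\endtrivlist}
\newcommand\GG{\mathcal G}
\newcommand\KK{\mathcal K}
\newcommand\PP{\mathcal P}
\newcommand\WW{\mathcal W}
\newcommand\XX{\mathcal X}
\newcommand\YY{\mathcal Y}
\newcommand\ZZ{\mathcal Z}
\newcommand\BB{\mathbf B}
\newcommand\RR{\mathbb R}
\newcommand\fa{\mathfrak a}
\newcommand\fd{\mathfrak d}
\newcommand\fe{\mathfrak e}
\newcommand\fg{\mathfrak g}
\newcommand\fh{\mathfrak h}
\newcommand\fk{\mathfrak k}
\newcommand\fm{\mathfrak m}
\newcommand\fp{\mathfrak p}
\newcommand\fs{\mathfrak s}
\DeclareMathOperator\GL{GL}
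\DeclareMathOperator\Fl{Fl}
\DeclareMathOperator\Sol{Sol}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Ad{Ad}
\DeclareMathOperator\ad{ad}
\DeclareMathOperator\pr{pr}

\begin{document}
\title{Higher gauge theory with weak structure groups:\\ Strictification and gerbes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We show that every Lie $n$-group modelled on Banach spaces is equivalent to a strict one, given by a simplicial Banach Lie group. No connectedness, compactness or regularity hypothesis is needed. The corresponding statement for $n=\infty$ is false.

In terms of 2-bundles, the main theorem is that Bartels's equivalence between principal 2-bundles and nonabelian gerbes, which he proved for strict 2-groups, holds for every coherent Lie 2-group, with gerbes under a crossed module of Hilbert Lie groups. The crossed module can be chosen finite-dimensional if and only if a degree-3 Lie algebra cohomology class vanishes on a Levi subalgebra.
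\end{abstract}

\tableofcontents

\part*{Introduction}

Gauge theory can be set up globally, with principal bundles, or locally, with transition functions into a Lie group. Higher gauge theory has the same two descriptions. Bartels \cite{Bar} defined 2-bundles under an arbitrary coherent Lie 2-group and classified them by 2-transitions. When the 2-group is \emph{strict}, so that it comes from a crossed module $H\to D$ of Lie groups, he identified them further with the gerbes of Breen \cite[Theorem~3]{Bar}. It is in this case that the local data are functions into Lie groups subject to equations, and much later work \cite{NW,Wol,Wal} assumes strictness. However, the higher groups produced by central extension \cite{SP} or by integration \cite{Hen,RW} are weak. Here we remove the assumption.

If one does not insist on Lie groups, there is no difficulty. Every stack of 2-groups comes from a crossed module of sheaves (see \cite{Bre90} and \cite[Proposition~5.3.7]{AN}), and Nikolaus, Schreiber and Stevenson \cite{NSS} classify principal bundles in any $\infty$-topos. But the sheaves of free groups used to strictify are not manifolds. Wagemann and Wockel \cite{WW} attach topological crossed modules to classes of degree~3. Strictification by \emph{Lie} groups has, to our knowledge, been achieved only for special classes. Baez, Crans, Schreiber and Stevenson \cite{BCSS} did it for the string 2-group, using Fr\'echet groups. Waldorf \cite[\S2.1]{Wal} records it for weak 2-groups whose $\pi_0$ is a compact simple Lie group. Trentinaglia and Zhu \cite{TZ} did it for connected \'etale 2-groups.

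We prove the general statement and find its limits.
\begin{itemize}
\item For every finite $n$, every Banach Lie $n$-group is equivalent to a strict Banach Lie $n$-group (Theorem~\ref{strict}).
\item For every finite-dimensional coherent Lie 2-group, principal 2-bundles are gerbes under a crossed module of Hilbert Lie groups, naturally in the base (Theorem~\ref{gerbes}).
\item A finite-dimensional crossed module can be used exactly when the \emph{Levi class} of the 2-group vanishes (Theorem~\ref{levi}). This class depends only on the Lie 2-algebra.
\item There is a Banach Lie $\infty$-group that is not equivalent to any simplicial Banach Lie group (Theorem~\ref{infinite}).
\end{itemize}
We do not give a criterion for finite-dimensional strict models when $n\ge3$. Nor do we decide whether Lie $\infty$-groups that are finite-dimensional in each degree can be strictified.

The main task is to map an ordinary Lie group \emph{onto} a given Lie $n$-group by a homomorphism. The path group is the obvious candidate, as in the proof of Lie's third theorem by Duistermaat and Kolk \cite[\S1.14]{DK} and in \cite{BCSS}. It does not work as it stands, because the adjoint representation is only weak. We first pass to a group of frames, in the spirit of Cartan's prolongations, over which the adjoint representation is covered by an honest one. The paths whose velocity is lifted to that representation then form an honest group.

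Other ingredients are borrowed. The tangent stacks and flows of part~\ref{one} extend those of Hepworth \cite{Hep}, and section~\ref{simplicial} adapts the refinement of hypercovers in \cite{SGA}. The Lie algebra version of Theorem~\ref{levi} is due to Hochschild \cite{Hoch}, and we use his theorem. Its passage to groups is related to Noohi's integration of butterflies \cite{Noo}.

\part{Smooth stacks}\label{one}

We begin with the differential calculus of higher stacks that part~\ref{two} needs.

\section{Categorical preliminaries}

\subsection{Notation and terminology}

A \textbf{manifold} is a smooth manifold modelled on Banach spaces, with no separation or countability condition. A \textbf{Lie group} is a group in manifolds; it is automatically Hausdorff. We write $L(E,E')$ for the space of bounded operators between Banach spaces.

A \textbf{stack} is a sheaf of $\infty$-groupoids, for open covers, on the manifolds in a fixed universe. Stacks form an $\infty$-topos, and limits, groups and actions are meant in that sense \cite{HTT,NSS}. Thus a limit of groups is a group, and a stack with an action of $\GG$ is the same as a stack over the delooping $\BB\GG$. This takes care of all coherence laws.

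A \textbf{point} of $\XX$ is a map $*\to\XX$. For a pointed manifold $(S,s)$, a \textbf{germ} is an element of the stalk $\XX_{S,s}=\operatorname{colim}_{O\ni s}\XX(O)$. A map $\XX\to\YY$ is an \textbf{epimorphism} if every germ in $\YY$ lifts; then $\YY$ is the realisation of its \v Cech nerve. It is a \textbf{submersion} if germs lift with any prescribed value at $s$, that is, if
\[ \XX_{S,s}\longrightarrow \YY_{S,s}\times_{\YY(*)}\XX(*) \]
is always surjective on $\pi_0$. For manifolds, this is the usual notion of split submersion. A \textbf{cover} is a submersion that is surjective on points, or equivalently one that is an epimorphism.

Submersions and covers are stable under composition and pullback, and they can be recognised after pullback along an epimorphism. If $g\circ h$ is a submersion and $h$ is surjective on points, then $g$ is a submersion. All of this is immediate from the definitions.

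\subsection{Levels}

A stack has \textbf{level} $\le0$ if it is a manifold. It has level $\le m+1$ if it has an \textbf{atlas}: a cover by a manifold, whose pullbacks to manifolds have level $\le m$. A stack of finite level is \textbf{geometric}; it is in particular truncated. A \textbf{chart} is a submersion from an open set in a Banach space. The following facts are standard (compare \cite[\S1.3.3]{TV}).

\begin{prop}\label{levels}
\begin{enumerate}
\item[(a)] If $\XX\to\ZZ$ is a submersion, $\XX$ and $\YY$ have level $\le m$, and $\ZZ$ has level $\le m+1$, then $\XX\times_\ZZ\YY$ has level $\le m$.
\item[(b)] If $\ZZ$ and all pullbacks of $\XX\to\ZZ$ to manifolds have level $\le m$, then so has $\XX$.
\end{enumerate}
\end{prop}
\begin{prf}
Level is local over a manifold, as disjoint unions of atlases show. We use induction on $m$. If $\ZZ$ is a manifold, then in (a) the fibre product of atlases is an atlas. If instead $\XX$ and $\YY$ are manifolds, then $\YY\to\ZZ$ lifts locally to an atlas $Z$, and the fibre product is $(\XX\times_\ZZ Z)\times_Z\YY$; this is the previous case. These cases give the result for $m=0$.

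For $m\ge1$, suppose that $\PP'\to\PP$ is a cover, that $\PP'$ has level $\le m$, and that the pullbacks of the cover to manifolds have level $\le m-1$. By (a) for $m-1$, an atlas of $\PP'$ is an atlas of $\PP$. With $X,Y,Z$ denoting atlases, apply this to $X\times_\ZZ Y\to\XX\times_\ZZ\YY$ for (a), and to $\XX\times_\ZZ Z\to\XX$ for (b).
\end{prf}

\subsection{Lie $n$-groups}

A \textbf{Lie $n$-group} is a group stack of level $\le n-1$. It is \textbf{finite-dimensional} if the definition of level can be met with finite-dimensional manifolds throughout.

The loop group of a reduced Kan simplicial manifold with unique fillers above degree $n$, as in \cite{Hen}, is a Lie $n$-group; see \cite{Pri,Zhu} for the dictionary. The finite-dimensional Lie 2-groups are the group objects among Lie groupoids and anafunctors. These are the coherent 2-groups of \cite{Bar} (with source and target taken to be submersions, as is customary) and the smooth 2-groups of \cite{SP}.

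An epimorphism $\GG'\to\GG$ of groups is locally a product with its kernel $\KK$, so it is a cover. Writing $\ell$ for level, Proposition~\ref{levels} gives
\begin{equation}\label{extension}
\ell(\GG')\le\max\bigl(\ell(\KK),\ell(\GG)\bigr),\qquad
\ell(\KK)\le\max\bigl(\ell(\GG'),\ell(\GG)-1\bigr).
\end{equation}

A \textbf{strict Lie $n$-group} is a simplicial Lie group $U$ whose horn maps are surjective submersions, and isomorphisms in degrees $\ge n$ \cite[\S6]{Wol}. Its realisation $|U|$ is a group stack. For $n=2$, it amounts to a crossed module $H\to D$, with realisation $[D/H]$.

\section{Tangent stacks}

\subsection{The tangent functors}

For a Banach space $E$ and a manifold $X$, let $T_EX$ be the bundle with fibres $L(E,T_xX)$, and put $T=T_\RR$. The functor $T_E$ preserves open covers and their intersections, so it extends to a colimit-preserving functor on stacks. The extension preserves finite products and epimorphisms.

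Natural transformations extend too, along with the identities between them. We use the projection, the zero section, precomposition $T_E\XX\times L(E',E)\to T_{E'}\XX$, and the vertical lift $T_E\to T_ET$.

\begin{prop}\label{tangent}
On geometric stacks:
\begin{enumerate}
\item[(a)] $T_E$ preserves pullbacks along submersions;
\item[(b)] $T_E$ does not raise the level;
\item[(c)] if $\XX\to\YY$ is a submersion, then $T_E\XX\to\XX\times_\YY T_E\YY$ is a cover.
\end{enumerate}
\end{prop}
\begin{prf}
All three are clear for manifolds.

For (a), let $\XX\to\ZZ$ be a submersion whose pullbacks $\XX_S$ to manifolds have level $\le m$. We use induction on $m$. For a map $S'\to S$ of manifolds over $\ZZ$, we have $T_E\XX_{S'}\simeq T_E\XX_S\times_{T_ES}T_ES'$. Indeed, if $m>0$, then $\XX_S$ is the realisation of the \v Cech nerve of an atlas, whose terms have lower level, and colimits commute with pullback. Since $\ZZ$ is the colimit of the manifolds over it, descent gives $T_E\XX_S\simeq T_E\XX\times_{T_E\ZZ}T_ES$. Finally, any stack over $\ZZ$ is a colimit of manifolds.

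For (b) and (c), we use induction on the levels. Let $X\to\XX$ be an atlas, and put $R=X\times_\XX X$. By (a), pullback along the epimorphism $T_EX\to T_E\XX$ turns the maps $T_EX\to T_E\XX$ and $T_EX\to X\times_\XX T_E\XX$ into $T_ER\to T_EX$ and $T_ER\to R\times_XT_EX$. Since $R$ has lower level, this proves that $T_EX$ is an atlas, and it proves (c) for atlases. For a general submersion, choose atlases with a submersion $X\to Y$ over it. The composite
\[ T_EX\to X\times_YT_EY\to X\times_\YY T_E\YY\to\XX\times_\YY T_E\YY \]
is a cover, and it factors through the cover $T_EX\to T_E\XX$. This gives (c).
\end{prf}

\subsection{Tangents at a base point}

For a pointed geometric stack $\XX$, let $\tau_E\XX$ be the fibre of $T_E\XX\to\XX$, pointed by zero, and put $\tau=\tau_\RR$. By Propositions \ref{levels} and~\ref{tangent}, $\tau_E$ does not raise the level, preserves pullbacks along pointed submersions, and turns pointed submersions into covers.

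\begin{prop}\label{linear}
The natural maps $\tau_{E\oplus E'}\XX\to\tau_E\XX\times\tau_{E'}\XX$ and $\tau_E\XX\to\tau_E\tau\XX$ are equivalences.
\end{prop}
\begin{prf}
This is clear for manifolds. Each of the functors involved takes a pointed atlas to a cover and preserves its \v Cech nerve. So induction on the level applies.
\end{prf}

The first equivalence says that $\RR^k\mapsto\tau_{\RR^k}\XX$ makes $\tau\XX$ a vector space object, and in particular an abelian group. The second gives an additive equivalence $\tau\XX\simeq\tau\tau\XX$.

These constructions work in families. Given a submersion $\XX\to\ZZ$ with a section, pull $T_E\XX\to\XX\times_\ZZ T_E\ZZ$ back along the section and zero. This commutes with base change in $\ZZ$, by Proposition~\ref{tangent}(a). Taking $\ZZ=\BB\GG$, we see that $\tau_E$ and all the natural maps above are equivariant for pointed $\GG$-stacks.

In particular, a Lie $n$-group $\GG$ acts on itself by conjugation, hence on $\fg=\tau\GG$. Also, $T\GG$ is a group.

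\begin{prop}\label{semidirect}
Let $\GG$ act linearly on a Banach space $W$, and let $\iota\colon W\to\fg$ be equivariant and additive. Then there is a homomorphism $a\colon W\rtimes\GG\to T\GG$ over $\GG$ that restricts to $\iota$ on $W$ and to the zero section on $\GG$.
\end{prop}
\begin{prf}
By Proposition~\ref{tangent}(a), $T\BB\GG\simeq\BB T\GG$. As a pointed stack over $\BB\GG$, it is $\tau$ of the family $\BB\GG\times\BB\GG\to\BB\GG$ pointed by the diagonal. So it is an abelian group over $\BB\GG$. Its fibres are connected, because $\tau$ turns $*\to\BB\GG$ into a cover. Since $\tau$ commutes with loops here, its fibrewise loop object is $\fg$, with the conjugation action and the additive structure.

Therefore $\iota$ deloops to a pointed map $\BB(W\rtimes\GG)\to T\BB\GG$ over $\BB\GG$. Take loops at the base point.
\end{prf}

\subsection{Flows}

A \textbf{vector field} on $\XX$ is a section of $T\XX\to\XX$. Geometric stacks with vector fields form an $\infty$-category. By Proposition~\ref{tangent}(a), its pullbacks along submersions are those of the underlying stacks. Fix $(S,s)$, and let $\Fl(\XX)$ be the $\infty$-groupoid of germs at $(s,0)$ of maps $(S\times\RR,\partial_t)\to\XX$ in this category.

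\begin{prop}\label{flow}
For a geometric stack with a vector field, restriction to $t=0$ is an equivalence $\Fl(\XX)\to\XX_{S,s}$.
\end{prop}
\begin{prf}
For manifolds, this is the local existence and uniqueness theorem for differential equations with parameters. We use induction on the level.

By Proposition~\ref{tangent}(c), the vector field lifts locally to any atlas. After passing to a disjoint union of open sets, it lifts to an atlas $X$. The terms of the \v Cech nerve of $X\to\XX$ then carry vector fields and have lower level. Both $\Fl$ and the stalk functor preserve this \v Cech nerve, and they agree on it. So it is enough to show that $\Fl(X)\to\Fl(\XX)$ is surjective on $\pi_0$.

Let $\gamma\colon O\to\XX$ represent an element of $\Fl(\XX)$, where $O\subset S\times\RR$ is open. The stack $\YY=O\times_\XX X$ has a vector field and lower level. Lift the germ of $S\times\{0\}\to O$ to $\YY$, and extend it by induction to an element of $\Fl(\YY)$. Its image in $\Fl(O)$ is the identity germ, by uniqueness. Thus its image in $\Fl(X)$ lifts $\gamma$.
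\end{prf}

\part{Strictification}\label{two}

Throughout this part, $\GG$ is a Lie $n$-group and $n\ge2$.

\section{Frames}

We first cover the adjoint representation by an honest one.

\begin{prop}\label{frames}
There are an epimorphism $\GG'\to\GG$ of Lie $n$-groups, a linear action $\rho\colon\GG'\to\GL(W)$ on a Banach space, and an equivariant additive map $\iota\colon W\to\fg'=\tau\GG'$, such that the composite $W\to\fg$ is a submersion. If $\GG$ is finite-dimensional, then so is $W$.
\end{prop}
\begin{prf}
A \emph{stage of level $m$} consists of an epimorphism $\GG_1\to\GG$ of Lie $n$-groups, a pointed $\GG_1$-stack $\WW$ of level $\le m$, and a pointed equivariant map $\WW\to\fg_1$ whose composite to $\fg$ is a submersion. Taking $\GG_1=\GG$ and $\WW=\fg$ gives a stage of level $n-1$. A stage of level $0$ proves the proposition, with $\GG'=\GG_1$, with $W=\tau\WW$, and with $\iota$ the map $\tau\WW\to\tau\fg_1\simeq\fg_1$. So we must lower the level of a stage when $m\ge1$.

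Choose a pointed chart of $\WW$, defined near $0$ in a Banach space $E_0$. Its derivative is a point $p_0$ of $\tau_{E_0}\WW$. For every Banach space $E$, the map
\begin{equation}\label{jetcover}
L(E,E_0)\to\tau_E\WW,\qquad\phi\mapsto p_0\phi,
\end{equation}
is $\tau_E$ of the chart, so it is a cover. Put $E=E_0\oplus E_0$ and $p=p_0\pr_1$. Then $\GL(E)\to\tau_E\WW$, $\Phi\mapsto p\Phi$, is a submersion.

Let $\GG_2$ be the stabiliser of $p$ in $\GG_1\times\GL(E)$. As a stack, it is $\GG_1\times_{\tau_E\WW}\GL(E)$, consisting of pairs $(g,\Phi)$ with an equivalence $gp\simeq p\Phi$. Hence $\GG_2\to\GG_1$ is a submersion, and its kernel $\KK$ has level $\le m-1$ by Proposition~\ref{levels}(a).

This map is also surjective on points, by Schanuel's trick. Let $g$ be a point of $\GG_1$. The map (\ref{jetcover}) remains a cover with $gp_0$ in place of $p_0$, so there are $\phi,\psi\in L(E_0,E_0)$ with $gp_0\simeq p_0\phi$ and $p_0\simeq gp_0\psi$. Under $\tau_E\WW\simeq\tau_{E_0}\WW\times\tau_{E_0}\WW$, we get
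\[ p\begin{pmatrix}1&\phi\\0&1\end{pmatrix}\simeq(p_0,gp_0)\simeq gp\begin{pmatrix}\psi&1\\1&0\end{pmatrix}. \]
Both matrices are invertible, so $g$ lifts. Thus $\GG_2\to\GG_1$ is an epimorphism of Lie $n$-groups.

The group $\GG_2$ acts on $E$ through $\Phi$. Precomposition of $p$ with vectors in $E$ gives the first of the pointed $\GG_2$-equivariant maps
\[ E\longrightarrow\tau\WW\longrightarrow\tau\fg_1\simeq\fg_1. \]
The composite to $\fg$ is a submersion, because $E\to\tau\WW$ and $\tau\WW\to\tau\fg$ are covers. Put $\WW_2=E\times_{\fg_1}\fg_2$. Since $\fg_2\to\fg_1$ is an epimorphism of groups with kernel $\tau\KK$, the stack $\WW_2$ is locally $E\times\tau\KK$ over $E$. So it has level $\le m-1$, and $\WW_2\to E\to\fg$ is a submersion. Therefore $\GG_2$ and $\WW_2\to\fg_2$ form a stage of level $m-1$.

Every step preserves finite-dimensionality.
\end{prf}

\section{Paths}

Fix the data of Proposition~\ref{frames}, with the homomorphism $a\colon W\rtimes\GG'\to T\GG'$ of Proposition~\ref{semidirect}. Let $J$ be the interval $(-1,1)$.

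\subsection{The group of solutions}

For any stack $\XX$, the vector field $\partial_t$ defines a velocity map $\XX^J\to(T\XX)^J$. It is natural in $\XX$ and both sides preserve products, so it is a homomorphism when $\XX$ is a group. Hence
\[ Q=(\GG')^J\times_{(T\GG')^J}(W\rtimes\GG')^J \]
is a group. An element of $Q(S)$ consists of maps $b\colon S\times J\to W$ and $\gamma\colon S\times J\to\GG'$ with an equivalence $\partial_t\gamma\simeq a(b,\gamma)$ over $\gamma$. We call such a $\gamma$ a \textbf{solution} for $b$.

\begin{prop}\label{solutions}
The map $Q\to W^J\times\GG'$, $(b,\gamma)\mapsto(b,\gamma(0))$, is an equivalence of stacks.
\end{prop}
\begin{prf}
Fix $b$, with $S$ open in a Banach space. Let $\Sol_b$ be the sheaf on the topological space $S\times J$ of local solutions for $b$. Apply Proposition~\ref{flow} to the vector field $(0,\partial_t,a(b,\cdot))$ on $S\times J\times\GG'$. It shows that restriction to $S\times\{t\}$ identifies the stalk of $\Sol_b$ at $(s,t)$ with $\GG'_{S,s}$.

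Let $\pi\colon S\times J\to S$ be the projection, and regard $\GG'$ as a sheaf on $S$. Paths that are constant in $t$ are solutions for $0$, so $\pi^{-1}\GG'$ acts on $\Sol_b$ by right multiplication. By the description of the stalks, $\Sol_b$ is a torsor.

The functor $\pi^{-1}$ is fully faithful on truncated sheaves \cite[\S A.2]{HA}. Applied to $\BB\GG'$, this shows that $\Sol_b\simeq\pi^{-1}\PP$ for a torsor $\PP$ on $S$. Restriction to $t=0$ identifies $\PP$ with $\GG'$. Full faithfulness now gives $\Sol_b(S\times J)\simeq\PP(S)\simeq\GG'(S)$.
\end{prf}

The homomorphism $T\rho\circ a$ restricts on $W$ to a smooth additive map $\mu\colon W\to L(W,W)$, which is therefore bounded and linear. It sends $(w,g)$ to the vector $\mu(w)\rho(g)$ at $\rho(g)$. So for a solution $\gamma$ we have $\rho(\gamma)=k_b\,\rho(\gamma(0))$, where
\begin{equation}\label{ode}
\partial_tk_b=\mu(b)k_b,\qquad k_b(0)=1.
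\end{equation}

Let $F$ be the free group on a set of points of $\GG'$ that represents every equivalence class. It is a discrete Lie group with a homomorphism $F\to\GG'$, since $\BB F$ is a wedge of circles. Form the group $Q\times_{\GG'}F$, using evaluation at $0$. By Proposition~\ref{solutions}, it is the sheaf of \emph{sets} $W^J\times F$. Its multiplication is inherited from $(W\rtimes\GG')^J$, so it is
\begin{equation}\label{product}
(b,f)(b',f')=\bigl(b+k_b\,\rho(f)\,b',\ ff'\bigr).
\end{equation}

\subsection{A Banach subgroup}

For a Banach space $V$, let $A(V)$ be the Banach space of series $b=\sum_{j\ge0}b_jt^j$ with $b_j\in V$ and
\[ \|b\|^2=\sum_j(j+1)^2\|b_j\|^2<\infty. \]
Evaluation $A(V)\times J\to V$ is smooth, so $A(V)$ is a subsheaf of $V^J$. If $V$ is Euclidean, then $A(V)$ is a Hilbert space.

\begin{prop}\label{subgroup}
The manifold $D=A(W)\times F$ is a subgroup of $Q\times_{\GG'}F$ and a Lie group.
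\end{prop}
\begin{prf}
By Cauchy--Schwarz, $\sum\|b_j\|\le\frac32\|b\|$. With $i+j+1\le(i+1)+(j+1)$, this gives $\|kb\|\le3\|k\|\|b\|$ for an operator-valued series $k$. Integration from $0$ has norm at most $2/(j+1)$ on series that vanish to order $j$.

So the $m$th term of the Picard series for (\ref{ode}) is given by an $m$-linear map of norm at most $(6\|\mu\|)^m/m!$. Hence $b\mapsto k_b$ is a smooth map $A(W)\to A(L(W,W))$. The same holds for $k_b^{-1}$, which solves $\partial_tl=-l\mu(b)$. Therefore (\ref{product}) and the inverse $(b,f)^{-1}=(-\rho(f)^{-1}k_b^{-1}b,f^{-1})$ are smooth operations on $D$.
\end{prf}

\subsection{Surjectivity}

For $\epsilon\in J$, evaluation of $\gamma$ at $\epsilon$ gives a homomorphism $\varphi_\epsilon\colon D\to Q\to\GG'\to\GG$.

\begin{prop}\label{atlas}
For small $\epsilon>0$, the homomorphism $\varphi_\epsilon$ is an epimorphism. Thus every Lie $n$-group receives an epimorphism from a Lie group, which may be taken to be a Hilbert Lie group if the $n$-group is finite-dimensional.
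\end{prop}
\begin{prf}
Let $X$ be a pointed chart of $\GG'$, open in a Banach space $V$. The composite $q\colon X\to\GG$ is a pointed chart of $\GG$.

By Proposition~\ref{tangent}(c), the vector fields $a(w,\cdot)$ lift near $(0,0)$ to a map $v\colon W\times X\to V$ with $v(0,0)=0$. Let $y(w,t)$ solve $\partial_ty=v(w,y)$ with $y(w,0)=0$. Then $y(0,t)=0$. By Proposition~\ref{flow}, for small $\epsilon$ the germ of $\varphi_\epsilon$ on the constant series $w\in W$ is $q\circ y(\cdot,\epsilon)$. Put $Y_\epsilon=\partial_wy(0,\epsilon)$ and $v_1=\partial_wv(0,0)$. The variational equation shows that $Y_\epsilon/\epsilon\to v_1$ in norm as $\epsilon\to0$.

Let $R$ be a pointed chart of $X\times_\GG X$, with its two submersions $d_0,d_1\colon R\to X$. Then $\tau R\to V\times_\fg V$ is a cover. The germ $w\mapsto\tau q(v(w,0))$ is that of the submersion $W\to\fg$. So there is a pointed germ $\tilde u\colon V\to W$ such that $x\mapsto(v(\tilde u(x),0),x)$ defines a germ in $V\times_\fg V$. Lift this to $\tau R$ and differentiate at $0$. We obtain operators $u\colon V\to W$ and $r\colon V\to\tau R$ with
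\[ \tau d_0\circ r=v_1u,\qquad\tau d_1\circ r=1. \]

Choose a bounded right inverse $\sigma$ of $\tau d_0$, and put $r_\epsilon=r+\sigma(Y_\epsilon/\epsilon-v_1)u$. Then $\tau d_0\circ r_\epsilon=Y_\epsilon u/\epsilon$. So $(u/\epsilon,r_\epsilon)$ maps $V$ to the tangent space of $W\times_XR$, the fibre product of $y(\cdot,\epsilon)$ and $d_0$, formed near the base point. For small $\epsilon$, the operator $\tau d_1\circ r_\epsilon$ is invertible. By the inverse function theorem, $d_1\colon W\times_XR\to X$ has a section near $0$. This says that $q$ lifts through $\varphi_\epsilon$ near $0$.

Now let $g$ be any germ in $\GG$ at $(S,s)$. The germ $g\cdot g(s)^{-1}$ lifts to a pointed germ in $X$, hence to $D$. The point $g(s)$ lifts to an element $(0,f)$ of $D$, whose solution is constant. The product of these is a lift of $g$.
\end{prf}

If $\GG$ has a second countable atlas, then countably many translates of the chart $q$ cover it, and countably many generators suffice for $F$.

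\section{Simplicial Lie groups}\label{simplicial}

We now apply Proposition~\ref{atlas} repeatedly. The only care needed is to keep the degeneracy maps.

Work in the $\infty$-category of groups over $\GG$. For a simplicial object $U$ and a finite simplicial set $\Sigma$, let $U(\Sigma)$ be the limit of the $U_j$ over the simplices of $\Sigma$; thus $U(\emptyset)=\GG$. Let $N_j$ be the kernel of the matching map $U_j\to U(\partial\Delta^j)$, and put $N_{-1}=\GG$. Call $U$ \textbf{admissible} if every matching map is an epimorphism, every $N_j$ is geometric, and $N_j$ is trivial for $j>n-2$.

Put $C_0=U_0$. For $j\ge1$, let $C_j$ be the kernel of a horn map $U_j\to U(\Lambda^j)$. The map $U(\partial\Delta^j)\to U(\Lambda^j)$ is a pullback of the matching map in degree $j-1$. So if $U$ is admissible, then the horn maps are epimorphisms and there are extensions
\begin{equation}\label{moore}
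N_j\longrightarrow C_j\longrightarrow N_{j-1}\qquad(j\ge0).
\end{equation}
In particular, $C_{n-1}\simeq N_{n-2}$, and $C_j$ is trivial for $j\ge n$.

\begin{prop}\label{low}
If $U$ is admissible and $U_0,\dots,U_{n-2}$ have level $\le m$, then every $U_j$ has level $\le m$.
\end{prop}
\begin{prf}
Simplices and horns are built from a vertex by filling horns. So $U(\Lambda^j)$ is an iterated extension of groups $C_i$ with $i<j$, and $U_j$ of groups $C_i$ with $i\le j$. By (\ref{extension}) and induction, $C_j$ has level $\le m$ for $j\le n-2$. By (\ref{extension}) and (\ref{moore}), $N_j$ then has level $\le\max(m,n-2-j)$ for $j\le n-2$. Hence $C_{n-1}\simeq N_{n-2}$ has level $\le m$. So have all the $C_j$, and therefore all the $U_j$.
\end{prf}

\begin{prop}\label{refine}
If there is an admissible $U$ whose terms have level $\le m$, where $m\ge1$, then there is one whose terms have level $\le m-1$.
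\end{prop}
\begin{prf}
For $0\le k\le n-2$, choose an epimorphism $V_k\to U_k$ from a Lie group, by Proposition~\ref{atlas}. Its kernel $P_k$ has level $\le m-1$. Let $R_k$ be right adjoint to evaluation in degree $k$, so that $(R_kV)(\Sigma)$ is a product of copies of $V$ indexed by the $k$-simplices of $\Sigma$. Put
\[ U'=U\times_{\prod_kR_kU_k}\prod_kR_kV_k. \]

The map $U'_j\to U_j\times_{U(\partial\Delta^j)}U'(\partial\Delta^j)$ is a pullback of a product of the maps $V_k\to U_k$, with one factor for each surjection $[k]\to[j]$. So it is an epimorphism with geometric kernel, and it is an equivalence for $j>n-2$. Hence $U'$ is admissible.

For $j\le n-2$, the identity of $[j]$ gives a projection $U'_j\to V_j$. It is an epimorphism whose kernel is a finite product of groups $P_k$. Thus $U'_j$ has level $\le m-1$, and Proposition~\ref{low} applies.
\end{prf}

The constant simplicial object $\GG$ is admissible. After $n-1$ applications of Proposition~\ref{refine}, we reach an admissible $U$ whose terms are Lie groups. Horns are contractible, so $U(\Lambda^j)$ is the ordinary group of horns, and $U$ is a strict Lie $n$-group. Also, $U\to\GG$ is a coskeletal hypercover, so $|U|\to\GG$ is an equivalence \cite[Lemma~6.5.3.9]{HTT}.

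For $n=2$, the object $U$ is the \v Cech nerve of an epimorphism $D\to\GG$, and the crossed module is $H\to D$ with $H$ the kernel. If $\GG$ is presented by a finite-dimensional groupoid $X_1\rightrightarrows X_0$, then $H$ is locally a submanifold of finite codimension in $D\times X_1$. So it is a Hilbert Lie group if $D$ is. We have arrived at the first main result.

\begin{thm}\label{strict}
For finite $n$, every Lie $n$-group modelled on Banach spaces is equivalent, as a group stack, to a strict Lie $n$-group modelled on Banach spaces. Every finite-dimensional Lie 2-group is equivalent to a crossed module of Hilbert Lie groups.
\end{thm}

\section{Gerbes}

For any stack $B$, the principal $\GG$-bundles over $B$ form the $\infty$-groupoid of maps $B\to\BB\GG$ \cite{NSS}. When $n=2$ and $B$ is a manifold, these maps are described by Bartels's 2-transitions, which are their descent data on open covers.

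For a crossed module $H\to D$ of Lie groups, Breen's gerbes under the associated crossed module of sheaves of smooth functions are the principal bundles for $[D/H]$ \cite{Bre90,Bre94}. More generally, the nonabelian cocycles for a simplicial Lie group $U$ are the maps into the stack presented by $\overline WU$, which is $\BB|U|$ \cite{NSS}.

Theorem~\ref{strict} gives an equivalence $\BB\GG\simeq\BB|U|$. This removes the strictness hypothesis from \cite[Theorem~3]{Bar}.

\begin{thm}\label{gerbes}
For every finite-dimensional coherent Lie 2-group $\GG$, there is a crossed module $H\to D$ of Hilbert Lie groups such that the 2-category of principal $\GG$-2-bundles over a manifold $B$ is equivalent, naturally in $B$, to the 2-category of $(H\to D)$-gerbes over $B$.

More generally, for every Banach Lie $n$-group $\GG$, there is a strict Banach Lie $n$-group $U$ such that principal $\GG$-bundles over any stack are naturally equivalent to nonabelian cocycles with values in $U$.
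\end{thm}

\part{Obstructions and examples}\label{three}

We now determine when infinite-dimensional groups are needed for a 2-group, and we show that $n$ must be finite.

\section{Finite-dimensional crossed modules}

In this section, $\GG$ is a finite-dimensional Lie 2-group.

\subsection{The Levi class}

Write $\GG\simeq[D/H]$ by Theorem~\ref{strict}, and let $\partial\colon\fh\to\fd$ be the crossed module of Lie algebras. Put $\fa=\ker\partial$ and $\fp=\operatorname{coker}\partial$. These are the homotopy groups of $\fg(*)$, so they are finite-dimensional. In particular, $\partial\fh$ is closed.

Choose a linear section $\sigma\colon\fp\to\fd$ and an alternating map $\omega\colon\fp\times\fp\to\fh$ with $\partial\omega(x,y)=[\sigma x,\sigma y]-\sigma[x,y]$. The usual cocycle
\[ \sum_{\text{cyclic}}\bigl(\sigma x\cdot\omega(y,z)-\omega([x,y],z)\bigr) \]
defines a class $c\in H^3(\fp,\fa)$. It does not depend on the presentation, since two epimorphisms $D,D'\to\GG$ from Lie groups are dominated by the Lie group $D\times_\GG D'$.

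The \textbf{Levi class} of $\GG$ is the restriction of $c$ to a Levi subalgebra $\fs\subset\fp$. It lies in $H^3(\fs,\fa)=H^3(\fs)\otimes\fa^\fs$. Levi subalgebras are conjugate, so its vanishing does not depend on $\fs$.

\subsection{Killing cohomology classes}

We use Hochschild's theorem \cite{Hoch}: \emph{a class of positive degree on a finite-dimensional Lie algebra, with coefficients in a finite-dimensional module, vanishes in some larger finite-dimensional module if its restriction to a Levi subalgebra is zero.} Since $\GG$ may be disconnected, we need an equivariant consequence.

\begin{prop}\label{kill}
Let a free group $F$ act compatibly on a finite-dimensional Lie algebra $\fp$ and a finite-dimensional module $\fa$. For either of the following conditions, there is an equivariant surjection $\fk\to\fp$, from a finite-dimensional Lie algebra with an $F$-action, that satisfies it:
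\begin{enumerate}
\item[(a)] all of $H^2(\fp,\fa)$ pulls back to zero;
\item[(b)] a given class $c\in H^3(\fp,\fa)$ that vanishes on a Levi subalgebra pulls back to zero.
\end{enumerate}
\end{prop}
\begin{prf}
For (a), let $\fk$ be the extension of $\fp$ by $H^2(\fp,\fa)^*\otimes\fa$ given by the tautological class. That class dies on $\fk$, and every class in $H^2(\fp,\fa)$ is its image under a map of modules. It is $F$-invariant, so each generator of $F$ lifts to an automorphism of $\fk$.

For (b), Hochschild's theorem gives a finite-dimensional module $\fa'\supset\fa$ in which $c$ dies. We will replace it by an equivariant one. Let $\mathcal C$ be the set of composition factors of the modules $\fa\otimes\fp^{\otimes i}\otimes(\fp^*)^{\otimes j}$.

Suppose that non-isomorphic finite-dimensional simple modules $V$ and $V'$ have a nonsplit extension $V'\to V''\to V$. Let $\mathfrak i$ be the kernel of the action on $V\oplus V'$. The algebra $\fp/\mathfrak i$ is reductive, so it admits no such extension. Thus $\mathfrak i$ acts nontrivially on $V''$, giving a nonzero module map $\mathfrak i\otimes V\to V'$. So $V'$ is a composition factor of $\fp\otimes V$, and $V$ is one of $\fp^*\otimes V'$. Hence $V\in\mathcal C$ if and only if $V'\in\mathcal C$.

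It follows that $\fa'$ is the direct sum of a module with all composition factors in $\mathcal C$ and one with none. Discard the second summand. Then there is a finite-dimensional equivariant module whose composition factors include those of $\fa'$. Its annihilator $I$ in the enveloping algebra $\mathcal U$ of $\fp$ is $F$-stable, and some power $I^N$ kills $\fa'$. Since $\mathcal U$ is Noetherian, $I^N$ has finite codimension.

So the coinduced module $\fa''=\Hom(\mathcal U/I^N,\fa)$ is finite-dimensional and equivariant. A linear retraction $r\colon\fa'\to\fa$ gives a module map $\fa'\to\fa''$, namely $v\mapsto(u\mapsto r(uv))$. It extends the canonical equivariant embedding of $\fa$. Thus $c$ dies in $\fa''$, so it is the image of a class in $H^2(\fp,\fa''/\fa)$ under the connecting map. Apply (a) to $\fa''/\fa$.
\end{prf}

\subsection{Lifts}

Choose a homomorphism from a free group $F$ to $D$ whose image meets every component. Then $F$ acts on $\fh,\fd,\fa$ and $\fp$.

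Given a surjection $\fk\to\fp$ of finite-dimensional Lie algebras, a \textbf{lift} is an extension $\fh\to\fe\to\fk$ of Banach Lie algebras with a homomorphism $q\colon\fe\to\fd$ over $\fk\to\fp$, such that $q|_\fh=\partial$ and $[x,h]=q(x)\cdot h$.

Choose a linear section $\fk\to\fe$ whose composite with $q$ is the pullback of $\sigma$. Then the bracket of $\fe$ is determined by a form $\omega$ on $\fk$ as above, and the Jacobi identity says that the associated 3-cocycle is zero. Therefore lifts exist if and only if $c$ dies on $\fk$. Their isomorphism classes then form a torsor under $H^2(\fk,\fa)$, naturally in $\fk$.

\begin{prop}\label{lift}
If the Levi class vanishes, then there are an equivariant surjection $\fk\to\fp$ and a lift $\fe$, with an action of $F$ on $\fe$ for which $\fh\to\fe\to\fk$ and $q$ are equivariant.
\end{prop}
\begin{prf}
By Proposition~\ref{kill}, choose equivariant surjections $\fk\to\fk_1\to\fp$ such that $c$ dies on $\fk_1$ and $H^2(\fk_1,\fa)$ dies on $\fk$. Let $\fe_1$ be a lift over $\fk_1$, and let $\fe$ be its pullback to $\fk$.

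A generator $f$ of $F$ transports $\fe_1$ to another lift, which differs from it by a class in $H^2(\fk_1,\fa)$. So the transport of $\fe$ is isomorphic to $\fe$. Such an isomorphism is an automorphism of $\fe$ that induces $f$ on $\fh$ and $\fk$ and that $q$ intertwines with $\Ad_f$. Choose one for each generator.
\end{prf}

To integrate the lift, we use Neeb's criterion \cite[\S\S IV--VII]{Neeb}. \emph{Let $M$ be a simply connected Lie group and $\fa$ a smooth Banach module. An abelian extension of the Lie algebra of $M$ by $\fa$ has a period homomorphism $\pi_2(M)\to\fa^M$. For a discrete invariant subgroup $\Gamma\subset\fa$, the extension integrates to an extension of $M$ by $\fa/\Gamma$ if and only if its periods lie in $\Gamma$.}

\begin{prop}\label{integrate}
In the situation of Proposition~\ref{lift}, let $K$ be the simply connected group of $\fk$. Then there is an epimorphism $K\rtimes F\to\GG$.
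\end{prop}
\begin{prf}
We first show that $\fe$ is the Lie algebra of a Lie group. It is an extension by $\fa$ of the closed subalgebra $\fm=\fd\times_\fp\fk$ of $\fd\times\fk$. Let $M$ be the simply connected group of $\fm$, and let $N$ be the kernel of $M\to K$. Since $\pi_1(K)=\pi_2(K)=0$, the group $N$ is connected and simply connected, and $\pi_2(N)\to\pi_2(M)$ is onto.

The Lie algebra of $N$ is $\partial\fh$, and the extension restricts over it to $\fh$. This restriction is integrated by $\tilde H\to N$, where $\tilde H$ is the simply connected group of $\fh$. The kernel of this map is connected, so it has the form $\fa/\Gamma$ with $\Gamma$ discrete. Hence all periods of $\fe$ lie in $\Gamma$. They form a discrete subgroup of $\fa^M$, so $\fe$ integrates.

Let $E$ be its simply connected group. Using $\pi_1(K)=\pi_2(K)=0$ again, the kernel of $E\to K$ is $\tilde H$. The map $q$ and the action of $F$ integrate to a homomorphism $E\rtimes F\to D$. This is a surjective submersion, because $q$ is onto with finite-dimensional kernel and $F$ meets every component.

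Together with $\tilde H\to H$, it is a morphism of crossed modules from $\tilde H\to E\rtimes F$ to $H\to D$; the required identities can be checked on Lie algebras. The first crossed module presents $K\rtimes F$. The induced homomorphism to $\GG$ is an epimorphism, since $E\rtimes F\to D\to\GG$ is.
\end{prf}

The kernel of this epimorphism is a finite-dimensional Lie group, by Proposition~\ref{levels}(a). So $\GG$ is presented by a finite-dimensional crossed module. Conversely, if $\fd$ is finite-dimensional, then Levi's theorem lets us choose $\sigma$ to be a homomorphism on $\fs$. Then we may take $\omega=0$ on $\fs$, and the Levi class vanishes.

Finally, a natural equivalence between bundles for two finite-dimensional Lie 2-groups is an equivalence of their deloopings on finite-dimensional manifolds. Taking loops gives an equivalence of the 2-groups. Putting these together gives the following.

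\begin{thm}\label{levi}
For a finite-dimensional coherent Lie 2-group $\GG$, the following are equivalent:
\begin{itemize}
\item $\GG$ is equivalent to a crossed module of finite-dimensional Lie groups;
\item principal $\GG$-2-bundles are equivalent, naturally in the base manifold, to gerbes under a crossed module of finite-dimensional Lie groups;
\item the Levi class of $\GG$ vanishes.
\end{itemize}
\end{thm}

\section{Examples}

If $\GG$ is \'etale, then $\fa=0$. So every finite-dimensional \'etale Lie 2-group has a finite-dimensional strict model, without the connectedness assumed in \cite{TZ}. The same holds whenever $\fp$ is solvable, or whenever $\fa^\fs=0$, whatever the topology of $\GG$ and its group of components.

For the string 2-group of a compact simple group at nonzero level, $c$ is a nonzero multiple of the class of $\langle x,[y,z]\rangle$ \cite{BCSS}. So the infinite-dimensional groups in Theorem~\ref{gerbes} cannot be avoided in general.

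\section{Lie $\infty$-groups}

A \textbf{Lie $\infty$-group} is a reduced Kan simplicial manifold \cite{Hen}. We construct one whose Postnikov classes cannot all be killed by a single Banach Lie group.

Let $G$ be the additive group $\ell^1$, with coordinates $\chi_1,\chi_2,\dots$. For $k\ge3$, let $V_k$ be the Banach algebra of real series $\sum a_\alpha\lambda^\alpha$ in $\lambda_1,\dots,\lambda_k$, with norm $\sum|a_\alpha|(k^2)^{|\alpha|}$. Let $g\in G$ act on $V_k$ as multiplication by $\exp\sum_{i\le k}\chi_i(g)\lambda_i$.

The cup product of the crossed homomorphisms $g\mapsto(e^{\chi_i(g)\lambda_i}-1)/\lambda_i$, for $i=1,\dots,k$, is a smooth normalised cocycle $c_k\colon G^k\to V_k$. It differentiates to a nonzero multiple of $\chi_1\wedge\dots\wedge\chi_k$.

The next argument is a residue calculation of the kind used in Taylor's functional calculus \cite{Tay}.

\begin{prop}\label{residue}
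Let $\fd\to\ell^1$ be a homomorphism of Banach Lie algebras with a bounded linear section. For large $k$, the cocycle $\chi_1\wedge\dots\wedge\chi_k$ on $\fd$ is not the coboundary of a bounded cochain with values in $V_k$.
\end{prop}
\begin{prf}
The section gives elements $x_j\in\fd$ with $\chi_i(x_j)=\delta_{ij}$ and $\|\ad x_j\|\le C$, where $C$ is independent of $j$. Take $k>C$. For $0\le j\le k$, let $\fd_j$ be the common kernel of $\chi_{j+1},\dots,\chi_k$, and let $V^{(j)}\subset V_k$ consist of the series in $\lambda_1,\dots,\lambda_j$.

Suppose that $j\ge1$ and $\chi_1\wedge\dots\wedge\chi_j=d\phi$ on $\fd_j$, with $\phi$ bounded and valued in $V^{(j)}$. Contract with $x_j$ and restrict to the ideal $\fd_{j-1}$. Cartan's formula gives
\begin{equation}\label{cartan}
\pm\chi_1\wedge\dots\wedge\chi_{j-1}=(\lambda_j+\Theta)\phi-d(i_{x_j}\phi),
\end{equation}
where $\Theta$ is the action of $\ad x_j$ on the arguments of a cochain. The operator $\Theta$ commutes with $d$, and it has norm at most $kC<k^2$ in degrees up to $k$.

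Expand a bounded cochain on $\fd_{j-1}$ as $\sum_m\lambda_j^m\psi_m$, with $\psi_m$ valued in $V^{(j-1)}$. Then $\|\psi_m\|=O(k^{-2m})$, so the substitution
\[ \sum_m\lambda_j^m\psi_m\longmapsto\sum_m(-\Theta)^m\psi_m \]
converges. It commutes with $d$, kills the image of $\lambda_j+\Theta$, and fixes cochains that do not involve $\lambda_j$. Applying it to (\ref{cartan}) shows that $\chi_1\wedge\dots\wedge\chi_{j-1}$ is a bounded coboundary on $\fd_{j-1}$ with values in $V^{(j-1)}$.

If the proposition failed for $k$, then descending to $j=0$ would make the constant $1$ a coboundary in degree $0$, which is impossible.
\end{prf}

Let $X$ be the simplicial manifold over the nerve of $G$ with the Postnikov classes $c_k$. Explicitly, a $j$-simplex consists of a $j$-simplex $g$ of the nerve and, for each $k\ge3$, a normalised $(k-1)$-cochain on $\Delta^j$ with values in $V_k$ whose twisted coboundary is $g^*c_k$. Only $k\le j+1$ contribute. The values on the faces through any one vertex are free and determine the rest. So each $X_j$ is diffeomorphic to a Banach space, and the horn maps are projections. Thus $X$ is a Lie $\infty$-group. Its loop group maps epimorphically to $G$, and every $c_k$ pulls back to zero on $|X|$.

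Suppose that this loop group is the realisation of a simplicial Banach Lie group, with $D$ in degree $0$. Then $D\to G$ is an epimorphism, hence a surjective submersion. The map $\BB D\to\BB G$ factors through $|X|$, so every $c_k$ vanishes in the sheaf cohomology $H^k(\BB D,V_k)$.

Taking stalks at the identity of each $D^j$ is exact. It maps this cohomology to that of the germs of smooth group cochains, so the germ of $c_k$ on $D$ is a coboundary. Differentiation is a chain map from such germs to bounded Lie algebra cochains \cite[Appendix~B]{Neeb}. So $\chi_1\wedge\dots\wedge\chi_k$ is a bounded coboundary on $\fd$ for every $k\ge3$, contrary to Proposition~\ref{residue}. Thus the range of $n$ in Theorem~\ref{strict} is the best possible.

\begin{thm}\label{infinite}
There is a Banach Lie $\infty$-group that is not equivalent to any simplicial Banach Lie group.
\end{thm}

\part*{Letters used}

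Calligraphic letters normally denote stacks, and Fraktur letters denote infinitesimal objects. The table lists the letters that recur.

\smallskip
\noindent\begin{tabular}{lll}
Letter & Meaning & Reference\\ \hline
$\GG$, $\fg$ & Lie $n$-group, its tangent stack at the identity & part~\ref{one}\\
$T_E$, $\tau_E$ & linear maps from $E$ to tangent spaces & Propositions \ref{tangent}, \ref{linear}\\
$\GG'$, $W$, $\rho$, $\iota$ & frame group and its representation & Proposition~\ref{frames}\\
$a$ & homomorphism $W\rtimes\GG'\to T\GG'$ & Proposition~\ref{semidirect}\\
$Q$, $J$ & group of solutions, time interval & Proposition~\ref{solutions}\\
$F$ & free group accounting for components & (\ref{product}), Proposition~\ref{lift}\\
$H\to D$ & crossed module & Theorem~\ref{gerbes}\\
$U$, $N_j$, $C_j$ & simplicial group, matching and horn kernels & section~\ref{simplicial}\\
$\fa$, $\fp$, $\fs$, $c$ & kernel, cokernel, Levi subalgebra, class in $H^3$ & part~\ref{three}
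\end{tabular}

\end{document}
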